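\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\renewcommand{\SS}{\mathcal S}
\newcommand{\WW}{\mathcal W}
\def\mod{\operatorname{\mathsf{mod}}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\add{\operatorname{\mathsf{add}}}
\def\qgr{\operatorname{\mathsf{qgr}}}
\def\coh{\operatorname{\mathsf{coh}}}
\def\syst{\operatorname{\mathsf{syst}}}
\def\thick{\operatorname{\mathsf{thick}}}
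\def\uCM{\operatorname{\underline{\mathsf{CM}}}}
\def\Db{\mathsf D^{\mathrm b}}
\def\Kb{\mathsf K^{\mathrm b}}
\def\Dsg{\mathsf D_{\mathrm{sg}}^{\ZZ}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Tr{\operatorname{Tr}}
\def\gldim{\operatorname{gldim}}
\def\rad{\operatorname{rad}}
\def\op{\mathrm o}
\def\av{\mathrm{av}}

\begin{document}

\title[Happel's theorem for AS-Gorenstein algebras]
{Happel's theorem for Artin-Schelter Gorenstein algebras\\ and their classification in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\NN$-graded Artin-Schelter Gorenstein algebras $A$, not necessarily connected, up to equivalence of their graded module categories. In every dimension, the Gorenstein parameters of a ring-indecomposable $A$ can all be made equal to $-1$, $0$ or $1$. In the first case we construct a fully faithful functor from the derived category of coherent systems on $\qgr A$ to the stable category $\uCM^{\ZZ}A$. It is an equivalence if and only if $A_0$ has finite global dimension. In dimension zero this is Happel's theorem on trivial extensions.

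In dimension one we determine all Artin-Schelter Gorenstein algebras. They form three explicit families, defined by finite dimensional data. We deduce a converse to the tilting theorem of Iyama, Kimura and Ueyama: the categories $\uCM^{\ZZ}A$ of one-dimensional isolated singularities with $\gldim A_0<\infty$ are exactly the derived categories of finite dimensional algebras of finite global dimension with projective socle. In particular every finite poset, every hereditary algebra and every canonical algebra is realized by a Gorenstein order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be an $\NN$-graded Gorenstein ring over a field $k$. Its graded maximal Cohen-Macaulay modules form a Frobenius category, whose stable category $\uCM^{\ZZ}A$ is equivalent to the graded singularity category \cite{Bu}. A basic problem in Cohen-Macaulay representation theory is to describe $\uCM^{\ZZ}A$ as a derived category, and to decide which derived categories occur in this way; see the survey \cite{Iy}.

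In dimension zero there is a complete theory, built on the trivial extension $\Gamma\oplus D\Gamma$ of a finite dimensional algebra $\Gamma$. It has three parts.
\begin{itemize}
\item \emph{Construction.} The algebra $\Gamma\oplus D\Gamma$ is selfinjective for every $\Gamma$.
\item \emph{Classification.} A well-graded selfinjective algebra has the same graded module category as a trivial extension \cite{Ch}.
\item \emph{Description.} The category $\Db(\mod\Gamma)$ embeds in the graded stable category of $\Gamma\oplus D\Gamma$, and the embedding is an equivalence if and only if $\gldim\Gamma<\infty$ \cite{Ha}; see also \cite{Ya}.
\end{itemize}

The natural framework in higher dimension is that of Artin-Schelter Gorenstein (AS-Gorenstein) algebras with arbitrary degree zero part. Such an algebra has one Gorenstein parameter $p_i$ for each simple module, and we write $p^A_{\av}$ for their average. In dimension one, Iyama, Kimura and Ueyama \cite{IKU}, extending \cite{BIY}, studied the subcategory $\uCM_0^{\ZZ}A$ of generically projective modules. When $\gldim A_0<\infty$, they proved that it has a tilting object if and only if $p^A_{\av}\le0$ or $A$ is regular. Iyama and Liu \cite{IL} then asked which incidence algebras arise from the standard tilting objects over Gorenstein tiled orders, and showed that the poset must be empty or have a maximum, and that every such poset occurs.

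In this paper we extend the description to all dimensions, and all three parts of the theory to dimension one.

\medskip
We call two graded algebras \emph{graded equivalent} if their categories of graded modules are equivalent. The equivalence need not commute with the degree shift. It still preserves $\uCM^{\ZZ}A$ and the noncommutative projective scheme $\qgr A$. Our starting point is a normal form.

\begin{thm}[Theorem \ref{normal form}]
Each ring-indecomposable basic AS-Gorenstein algebra $A$ is graded equivalent to an AS-Gorenstein algebra all of whose Gorenstein parameters are equal to $-1$, $0$ or $1$, according as $p^A_{\av}$ is negative, zero or positive.
\end{thm}

Let $\pi:\mod^{\ZZ}A\to\qgr A$ be the quotient functor. A \emph{coherent system} is a triple $(X,\FF,\alpha)$ with $X\in\mod A_0$, $\FF\in\qgr A$ and an $A_0$-linear map $\alpha:X\to\Hom_{\qgr A}(\pi A,\FF)$. Coherent systems form an abelian category $\syst A$. In dimension zero it is $\mod A_0$, so the next result contains Happel's theorem.

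\begin{thm}[Theorem \ref{Happel}, Proposition \ref{systems}, Corollary \ref{tilting}]\label{intro:Happel}
Let $A$ be an AS-Gorenstein algebra of any dimension whose Gorenstein parameters are all $-1$.
\begin{enumerate}
\item There is a fully faithful triangle functor $\Db(\syst A)\to\uCM^{\ZZ}A$.
\item This functor is an equivalence if and only if $\gldim A_0<\infty$.
\item If $\gldim A_0<\infty$ and some object of $\qgr A$ is tilting in $\Db(\qgr A)$, then $\uCM^{\ZZ}A$ has a tilting object.
\end{enumerate}
\end{thm}

We now turn to dimension one. Let $\Lambda$ be a finite dimensional Frobenius algebra, with Frobenius form $\lambda:\Lambda\to k$ and Nakayama automorphism $\mu$, so that $\lambda(ab)=\lambda(b\mu(a))$. Consider the skew Laurent ring $L=\Lambda[t^{\pm1};\mu]$, in which $ta=\mu(a)t$. Let $e\in\Lambda$ be an idempotent with $LeL=L$.
\begin{itemize}
\item[$(-)$] For \emph{any} subalgebra $\Gamma$ of $e\Lambda e$, put $\Gamma^\perp:=\{a\in e\Lambda\mu(e)\mid\lambda(\Gamma a)=0\}$ and
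\[A^-(\Lambda,e,\Gamma):=\Gamma\oplus\Gamma^\perp t\oplus\bigoplus_{i\ge2}e\Lambda t^ie,\qquad\deg t=1.\]
\item[$(0)$] For an automorphism $\sigma$ of $\Lambda$ and a subalgebra $\Gamma$ of $\Lambda$ with $\lambda(\Gamma)=0$ and $\dim_k\Lambda=2\dim_k\Gamma$, put
\[A^0(\Lambda,\sigma,\Gamma):=\Gamma\oplus\bigoplus_{i\ge1}\Lambda t^i\ \subset\ \Lambda[t^{\pm1};\sigma],\qquad\deg t=1.\]
\item[$(+)$] Put
\[A^+(\Lambda,e):=\bigoplus_{i\ge0}e\Lambda t^{-i}e,\qquad\deg t=-1.\]
\end{itemize}
The first family plays the role of the trivial extensions.

\begin{thm}[Theorem \ref{classification}]\label{intro:classification}
The algebras $A^-$, $A^0$ and $A^+$ are AS-Gorenstein of dimension one. Conversely, every ring-indecomposable basic AS-Gorenstein algebra $A$ of dimension one is graded equivalent to an algebra of the form $A^-$, $A^0$ or $A^+$, according as $p^A_{\av}$ is negative, zero or positive.
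\end{thm}

Combining Theorems \ref{intro:Happel} and \ref{intro:classification}, we describe the whole stable category, and not only its subcategory $\uCM_0^{\ZZ}A$.

\begin{thm}[Theorem \ref{Happel one}]
For $A=A^-(\Lambda,e,\Gamma)$ there is a fully faithful triangle functor
\[\Db\Big(\mod\begin{bmatrix}\Gamma&e\Lambda\\0&\Lambda\end{bmatrix}\Big)\longrightarrow\uCM^{\ZZ}A.\]
It is an equivalence if and only if $\gldim\Gamma<\infty$.
\end{thm}

Since $\Gamma$ is arbitrary, we can now say exactly which categories come from isolated singularities of dimension one.

\begin{thm}[Theorem \ref{realization}]\label{intro:realization}
The following are equivalent for a nonzero triangulated category $\mathscr T$ over $k$.
\begin{enumerate}
\item $\mathscr T\simeq\uCM^{\ZZ}A$ for an AS-Gorenstein algebra $A$ of dimension one such that $\qgr A$ is semisimple and $\gldim A_0<\infty$.
\item Condition \textup{(1)} holds with $A$ a Gorenstein order over a polynomial ring $k[x]$.
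\item $\mathscr T\simeq\Db(\mod E)$ for a finite dimensional algebra $E$ of finite global dimension whose right socle is projective.
\end{enumerate}
\end{thm}

Condition (3) holds for the incidence algebra of \emph{every} finite poset and for every hereditary algebra. It also holds for the coherent sheaves on a weighted projective line or on $\mathbb P^n$ (Corollary \ref{classes}). Moreover, the derived category of an arbitrary finite dimensional algebra embeds in $\uCM^{\ZZ}A$ for a Gorenstein order $A$ in a matrix algebra (Corollary \ref{universal}).

Our results have two limits. In dimension at least two, Theorem \ref{intro:Happel}(3) is only a sufficient condition, and we do not settle the general existence problem for tilting objects. In Theorem \ref{intro:classification} the data attached to $A$ are not unique, as is already the case for trivial extensions.

Several ingredients have precedents. The subcategory used to prove Theorem \ref{intro:Happel} is Orlov's \cite{Or}; see \cite{BS} and \cite[Section 6]{IKU}. Toda \cite{To} used coherent systems to describe graded matrix factorizations of hypersurfaces with Gorenstein parameter $-1$. For a constant Gorenstein parameter, the passage to parameter $\pm1$ is the quasi-Veronese construction used in \cite{Ch,MM}. For non-constant parameters, \cite[Theorem 4.7]{IKU} gives an almost constant normal form under graded Morita equivalence. When $\Gamma$ is an incidence algebra in $\mathrm M_n(k)$, the second covering of $A^-$ is the tiled order constructed in \cite{IL}. Gorenstein orders of finite representation type were related to finite dimensional algebras in \cite{Ro}, and algebras with projective socle are a classical tool in the theory of lattices \cite{Si}.

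\subsection{Conventions}
All algebras are over an arbitrary field $k$, modules are right modules, and subalgebras contain the identity. Graded algebras are $\ZZ$-graded and locally finite. For a graded module $M$, we put $M(n)_i=M_{n+i}$ and $(DM)_i=\Hom_k(M_{-i},k)$, and $M_{\le n}:=M/M_{\ge n+1}$.

We write $\mod^{\ZZ}A$, $\proj^{\ZZ}A$ and $\mod_0^{\ZZ}A$ for the finitely generated, the finitely generated projective and the finite length graded modules. The superscript $\ge m$ denotes the modules concentrated in degrees at least $m$. Thus $\qgr A=\mod^{\ZZ}A/\mod_0^{\ZZ}A$. An unadorned $\Hom$ between complexes is taken in $\Db(\mod^{\ZZ}A)$, and $A^{\op}$ is the opposite algebra.

\section{Preliminaries}

\subsection{Artin-Schelter Gorenstein algebras}
Let $A$ be a Noetherian $\NN$-graded algebra. Choose primitive idempotents $e_i\in A_0$ $(i\in\mathbb I)$ representing the indecomposable projective $A_0$-modules. Let $S_i$ and $S_i^{\op}$ be the tops of $e_iA$ and $Ae_i$. We call $A$ \emph{basic} if $A_0$ is basic.

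\begin{dfn}[{\cite[Definition 2.7]{IKU}}]
The algebra $A$ is \emph{AS-Gorenstein of dimension $d$} if it has injective dimension $d$ on both sides, and there are a permutation $\nu$ of $\mathbb I$ and integers $p_i$ with
\begin{equation}\label{AS}
\RHom_A(S_i,A)\simeq S^{\op}_{\nu i}(p_i)[-d].
\end{equation}
The $p_i$ are the \emph{Gorenstein parameters}, and $p^A_{\av}$ is their average. If $p_i=p$ for all $i$, we say that $A$ has \emph{constant parameter} $p$.
\end{dfn}

The graded and ungraded selfinjective dimensions of a Noetherian $\NN$-graded algebra agree \cite[3.3]{Le}, so we may always use graded injective resolutions.

For an AS-Gorenstein algebra, $(-)^*:=\RHom_A(-,A)$ is a duality between $\Db(\mod^{\ZZ}A)$ and $\Db(\mod^{\ZZ}A^{\op})$. By \cite{Bu}, we have
\[\uCM^{\ZZ}A\simeq\Dsg(A):=\Db(\mod^{\ZZ}A)/\Kb(\proj^{\ZZ}A),\]
and for bounded complexes $M$ and $N$ the natural map
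\begin{equation}\label{Tate}
\Hom(M,N[n])\to\Hom_{\Dsg(A)}(M,N[n])\quad\text{is bijective for }n\gg0.
\end{equation}
We also use the following results.

\begin{prop}\label{known}
Let $A$ be a basic AS-Gorenstein algebra of dimension $d$.
\begin{enumerate}
\item \textup{\cite[Propositions 2.15, 2.17]{IKU}} The canonical module $\omega$ is an invertible graded bimodule, and $e_i\omega\simeq e_{\nu i}A(-p_i)$.
\item \textup{\cite[Proposition 4.4]{IKU}} If $A$ is ring-indecomposable and $\nu^g=1$, then $\sum_{j=0}^{g-1}p_{\nu^ji}=gp^A_{\av}$ for each $i$.
\item \textup{\cite[Proposition 2.18]{IKU}, \cite{AZ}} The algebra $A$ satisfies the condition $\chi$. Hence for $\FF\in\qgr A$ the module $H^0_{\ge0}(\FF):=\bigoplus_{i\ge0}\Hom_{\qgr A}(\pi A(-i),\FF)$ is finitely generated. The functor $H^0_{\ge0}$ is right adjoint to $\pi:\mod^{\ge0}A\to\qgr A$, and $\pi H^0_{\ge0}\simeq1$.
\item \textup{\cite[Theorem 3.6(1), Proposition 4.5(1)]{IKU}} If $d=1$, then the graded total quotient ring $Q$ of $A$ is locally finite and has a homogeneous unit of positive degree. There is an exact sequence of graded bimodules $0\to A\to Q\xrightarrow{\delta}D\omega\to0$.
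\end{enumerate}
\end{prop}

Part (3) is invariant under graded Morita equivalence, so it also holds when $A$ is not basic.

\subsection{Degrees of projective resolutions}
Let $A$ be a Noetherian $\NN$-graded algebra. Denote by $\DD^{\ge m}_A$ the full subcategory of $\Db(\mod^{\ZZ}A)$ of complexes with cohomology in $\mod^{\ge m}A$. Define $\DD^{<m}_A$ in the same way.

\begin{lem}\label{degrees}
\begin{enumerate}
\item We have $\DD_A^{\ge m}\simeq\Db(\mod^{\ge m}A)$ and $\Hom(\DD_A^{\ge m},\DD_A^{<m})=0$. A complex $M$ lies in $\DD_A^{\ge m}$ if and only if $\Hom(M,S[n])=0$ for all $n$ and all simple $S$ of degree less than $m$.
\item The functor $\Db(\mod A_0)\to\Db(\mod^{\ZZ}A)$ is fully faithful.
\item We have $\gldim A_0<\infty$ if and only if, for all simple $S,S'\in\mod^{\ZZ}A$, one has $\Hom(S,S'[n])=0$ for $n\gg0$.
\item Assume $\gldim A_0<\infty$. For each $M\in\Db(\mod^{\ZZ}A)$ and $m\in\ZZ$ there is a triangle $C\to M\to M'\to C[1]$ in which $M'\in\DD_A^{\ge m}$, and $C\in\Kb(\proj^{\ZZ}A)$ has terms generated in degrees less than $m$.
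\end{enumerate}
\end{lem}

\begin{proof}
The minimal projective resolution of $M\in\DD_A^{\ge m}$ has terms in $\mod^{\ge m}A$. Its degree $m$ part is a minimal projective resolution of $M_m$ over $A_0$. This gives (1), (2) and the ``if'' part of (3).

Suppose that $\gldim A_0=g$. Then the $(g+1)$-st syzygy of a module in $\mod^{\ge m}A$ lies in $\mod^{\ge m+1}A$. Therefore a minimal projective resolution has only finitely many indecomposable summands generated below any given degree. This gives the ``only if'' part of (3). The summands generated in degrees less than $m$ form a subcomplex $C$, which proves (4).
\end{proof}

\subsection{Graded equivalences}
We call $\NN$-graded algebras $A$ and $B$ \emph{graded equivalent} if $\proj^{\ZZ}A\simeq\proj^{\ZZ}B$ as $k$-linear categories. Graded right and left modules are the contravariant and covariant functors on this category. So a graded equivalence identifies the graded module categories on both sides.

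Consequently graded equivalences preserve the Noetherian property, the selfinjective dimensions, and the categories $\qgr A$ and $\uCM^{\ZZ}A$. They preserve the AS-Gorenstein property, because \eqref{AS} says that for each simple $S$ the functor $\Hom(S,-[n])$ on $\proj^{\ZZ}A$ is simple for $n=d$ and zero otherwise. By Lemma \ref{degrees}(3), they preserve the finiteness of $\gldim A_0$.

We will use two standard examples \cite{Zh,MM}. For a graded automorphism $\psi$ of $A$, the \emph{Zhang twist} is $A$ with the new product $x*y=\psi^{\deg y}(x)y$. For $q\ge1$, the \emph{quasi-Veronese algebra} is the matrix algebra with degree $n$ part $(A_{nq+i-j})_{0\le i,j<q}$. Both are graded equivalent to $A$.

\section{Gorenstein parameters under graded equivalences}

The idea of this section is to average the grading over the Nakayama functor, and then to use the Nakayama functor as a new degree shift.

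\begin{thm}\label{normal form}
Let $A$ be a ring-indecomposable basic AS-Gorenstein algebra of dimension $d$, and let $\varepsilon\in\{-1,0,1\}$ be the sign of $p^A_{\av}$. Then $A$ is graded equivalent to a basic AS-Gorenstein algebra $B$ of dimension $d$ with constant parameter $\varepsilon$.
\end{thm}

\begin{proof}
Put $p:=p^A_{\av}$. Let $\mathscr P$ be the full subcategory of $\proj^{\ZZ}A$ whose objects are the pairwise non-isomorphic modules $e_iA(n)$. Write $|e_iA(n)|:=n$. Since $A$ is $\NN$-graded, $\Hom(X,Y)\ne0$ implies $|X|\le|Y|$.

By Proposition \ref{known}(1), the functor $-\otimes_A\omega$ induces an automorphism $\bS$ of $\mathscr P$ with $\bS(e_iA(n))=e_{\nu i}A(n-p_i)$. By \eqref{AS}, for $X,Y\in\mathscr P$ we have
\begin{equation}\label{Nakayama}
\Hom(\operatorname{top}X,Y[d])\ne0\iff Y=\bS X.
\end{equation}
Choose $g\ge1$ with $\nu^g=1$, and define
\[h(X):=\frac1g\sum_{j=0}^{g-1}|\bS^jX|.\]
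This function has three properties.
\begin{itemize}
\item If $\Hom(X,Y)\ne0$, then $h(X)\le h(Y)$. Indeed $\Hom(\bS^jX,\bS^jY)\ne0$ for all $j$.
\item We have $h(X(1))=h(X)+1$. So $h$ takes values in a given bounded interval on only finitely many objects.
\item We have $h(\bS X)-h(X)=(|\bS^gX|-|X|)/g=-p$, by Proposition \ref{known}(2).
\end{itemize}
Let $(F,c)$ be $(\bS,-p)$ if $p<0$, let it be $((1),1)$ if $p=0$, and let it be $(\bS^{-1},p)$ if $p>0$. Then $c>0$ and $h(FX)=h(X)+c$. Hence $F$ acts freely on the objects of $\mathscr P$, and the finite set $\mathscr I:=\{X\mid0\le h(X)<c\}$ represents the orbits. Define a graded algebra by
\[B_n:=\bigoplus_{X,Y\in\mathscr I}\Hom(X,F^nY),\qquad b\cdot b':=F^{n'}(b)\circ b'\quad(b'\in B_{n'}).\]
For $n<0$ and $X,Y\in\mathscr I$ we have $h(F^nY)<0\le h(X)$, so $B_n=0$.

Let $e_Y\in B_0$ be the identity of $Y\in\mathscr I$. The assignment $e_YB(n)\mapsto F^nY$ gives an equivalence $\proj^{\ZZ}B\simeq\proj^{\ZZ}A$. Thus $B$ is a basic AS-Gorenstein algebra of dimension $d$, and we can read off its parameters from \eqref{Nakayama}. If $p\ne0$, then $\bS$ sends $e_YB$ to $e_YB(-\varepsilon)$. If $p=0$, then $\bS$ permutes $\mathscr I$. In both cases all parameters of $B$ are equal to $\varepsilon$.
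\end{proof}

The algebra $B$ may be ring-decomposable. This will play no role.

\section{Happel's theorem in arbitrary dimension}

\subsection{Our results}
Throughout this section, $A$ is an AS-Gorenstein algebra of dimension $d$ with constant parameter $-a$, where $a\in\{0,1\}$. Consider the Serre quotient
\[\HH_A:=\mod^{\ge0}A\,/\,\mod_0^{\ge a}A.\]

\begin{thm}\label{Happel}
There is a fully faithful triangle functor $\Db(\HH_A)\to\uCM^{\ZZ}A$. It is an equivalence if and only if $\gldim A_0<\infty$.
\end{thm}

For $a=0$ we have $\HH_A\simeq\qgr A$, and the equivalence is the one in \cite{Or} and \cite[Theorem 6.5]{IKU}. For $a=1$ the category $\HH_A$ has the following description.

\begin{prop}\label{systems}
If $a=1$, then $\HH_A\simeq\syst A$.
\end{prop}

\begin{proof}
Kernels and cokernels in $\syst A$ are computed in each component. So the functor
\[\Phi:\mod^{\ge0}A\to\syst A,\qquad M\mapsto(M_0,\pi M,\mathrm{can})\]
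is exact, and its kernel is $\mod_0^{\ge1}A$. For a coherent system $(X,\FF,\alpha)$, let $\Psi(X,\FF,\alpha)$ be the pullback of
\[H^0_{\ge0}(\FF)\longrightarrow\Hom_{\qgr A}(\pi A,\FF)\xleftarrow{\ \alpha\ }X,\]
where the last two terms are $A$-modules concentrated in degree zero. By Proposition \ref{known}(3), $\Psi$ is right adjoint to $\Phi$ and the counit $\Phi\Psi\to1$ is an isomorphism. An exact functor with a fully faithful right adjoint is the Serre quotient by its kernel \cite[Chapter III]{Ga}.
\end{proof}

\subsection{Proof of Theorem \ref{Happel}}
We compare two quotients of $\DD:=\DD^{\ge0}_A$ by means of the following thick subcategories of $\DD$:
\begin{align*}
\SS&:=\{M\mid\text{the cohomology of $M$ lies in }\mod_0^{\ge a}A\},\\
\PP&:=\Kb(\add\{A(-j)\mid j\ge0\}),\\
\WW&:=\{M\in\DD\mid M^*\in\DD^{\ge1}_{A^{\op}}\}.
\end{align*}

\begin{lem}\label{window}
\begin{enumerate}
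\item We have $\WW=\{M\in\DD\mid\Hom(M,\PP)=0\}=\{M\in\DD\mid\Hom(\SS,M)=0\}$.
\item Each $M\in\DD$ lies in a triangle $X\to M\to W\to X[1]$ with $X\in\SS$ and $W\in\WW$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first equality follows from $\Hom(M,A(-j)[n])=H^n(M^*)_{-j}$.

By \eqref{AS}, the dual of a simple module of degree $j$ is a simple module of degree $a-j$, up to suspension. Hence $\SS^*$ consists of all complexes over $A^{\op}$ whose cohomology has finite length and lies in degrees at most $0$. Since $\Hom(\SS,M)=0$ if and only if $\Hom(M^*,\SS^*)=0$, the second equality follows from Lemma \ref{degrees}(1).

(2) Put $N:=M^*$ and consider the triangle $N_{\ge1}\to N\to N_{\le0}\to N_{\ge1}[1]$. The cohomology of $N_{\le0}$ has finite length, so $X:=(N_{\le0})^*$ lies in $\SS$. Dualizing gives a triangle $X\to M\to W\to X[1]$ with $W:=(N_{\ge1})^*$. As $X$ and $M$ lie in $\DD$, so does $W$. Hence $W\in\WW$.
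\end{proof}

\begin{proof}[Proof of Theorem \ref{Happel}]
By Lemma \ref{window}, the functor $\WW\to\DD/\SS$ is an equivalence. By \cite[Theorem 3.2]{Mi}, the derived category of a Serre quotient is the corresponding Verdier quotient, so $\DD/\SS\simeq\Db(\HH_A)$. It remains to study the functor $\WW\to\Dsg(A)$.

(i) We show that it is fully faithful. Put $\PP':=\Kb(\add\{A(j)\mid j>0\})$. Since $\Hom(\PP',\DD)=0$, passing to the quotient by $\PP'$ does not change morphisms with target in $\DD$. In particular, $\Hom(\WW,\PP)$ remains zero.

Every complex in $\Kb(\proj^{\ZZ}A)$ has a subcomplex in $\PP'$ with quotient in $\PP$. So in $\Db(\mod^{\ZZ}A)/\PP'$ it becomes isomorphic to an object of $\PP$. Therefore the further quotient by $\Kb(\proj^{\ZZ}A)$ does not change morphisms with source in $\WW$. This proves the claim.

(ii) Assume $\gldim A_0<\infty$. By Lemma \ref{degrees}(4), each object of $\Dsg(A)$ is represented by some $M\in\DD$. Applying the same lemma to $M^*$ with $m=1$, we get a triangle $C\to M^*\to N\to C[1]$ with $C^*\in\PP$ and $N\in\DD^{\ge1}_{A^{\op}}$. The dual triangle $N^*\to M\to C^*\to N^*[1]$ shows that $N^*\in\WW$, and that $N^*\simeq M$ in $\Dsg(A)$. Thus the functor is dense.

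(iii) Conversely, assume that the functor is dense. Let $S:=A_0/\rad A_0$, and take $W\in\WW$ with $W\simeq S(1)$ in $\Dsg(A)$. For $n\gg0$, Lemma \ref{degrees}(2) and \eqref{Tate} give
\[\Ext^n_{A_0}(S,S)\simeq\Hom(S(1),S(1)[n])\simeq\Hom(W,S(1)[n]).\]
The last space is zero by Lemma \ref{degrees}(1). Hence $\gldim A_0<\infty$.
\end{proof}

\subsection{Existence of tilting objects}
An object $T$ of a triangulated category $\mathscr T$ is \emph{tilting} if $\thick T=\mathscr T$ and $\Hom_{\mathscr T}(T,T[i])=0$ for $i\ne0$.

\begin{cor}\label{tilting}
Let $B$ be an AS-Gorenstein algebra of any dimension with $\gldim B_0<\infty$. Assume that $B$ has constant parameter $-1$, or that $B$ is ring-indecomposable and basic with $p^B_{\av}\le0$. If some $T\in\qgr B$ is tilting in $\Db(\qgr B)$, then $\uCM^{\ZZ}B$ has a tilting object.
\end{cor}

\begin{proof}
By Theorem \ref{normal form}, we may replace $B$ by an algebra $A$ as in this section. The case $a=0$ follows from Theorem \ref{Happel}. Let $a=1$. We construct a tilting object in $\WW$.

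Write $T=\pi M$, and choose $n$ so large that $M(n)^*\in\DD^{\ge2}_{A^{\op}}$. By duality and Lemma \ref{degrees}(1),
\begin{equation}\label{large n}
\Hom(X,M(n)[i])=0\quad\text{for all }X\in\mod_0^{\ge0}A\text{ and }i\in\ZZ.
\end{equation}
Put $U:=M(n)_{\ge1}$, so that there is an exact sequence $0\to U\to M(n)\to M(n)_{\le0}\to0$. Since $\SS\subset\DD_A^{\ge1}$, Lemma \ref{degrees}(1) and \eqref{large n} give $\Hom(\SS,U)=0$ and $\Hom(\SS,\Db(\mod A_0))=0$. Hence $U\in\WW$ and $\Db(\mod A_0)\subset\WW$. We claim that $A_0[-1]\oplus U$ is tilting in $\WW$.

The triangle in Lemma \ref{window}(2) stays in $\DD_A^{\ge1}$ when its middle term lies there. It follows that
\[\WW\cap\DD_A^{\ge1}\simeq\DD_A^{\ge1}/\SS\simeq\Db(\qgr A).\]
This equivalence sends $U$ to $T(n)$, so $U$ is tilting in $\WW\cap\DD_A^{\ge1}$. Also $A_0$ is tilting in $\Db(\mod A_0)$. Each $W\in\WW$ lies in a triangle $W_{\ge1}\to W\to W_0\to W_{\ge1}[1]$, so these two subcategories generate $\WW$.

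Finally, $\Hom(U,A_0[i])=0$ for all $i$ by Lemma \ref{degrees}(1). By \eqref{large n} and Lemma \ref{degrees}(1)(2),
\[\Hom(A_0[-1],U[i])\simeq\Hom(A_0,M(n)_{\le0}[i])\simeq\Ext^i_{A_0}(A_0,M_n),\]
which vanishes for $i\ne0$.
\end{proof}

\section{Classification in dimension one}

\subsection{Lagrangian orders}
We first express the AS-Gorenstein property in dimension one in terms of a bilinear form.

\begin{dfn}
A \emph{Lagrangian order of degree $a\in\ZZ$} is a triple $(Q,\tau,A)$ as follows.
\begin{itemize}
\item $Q$ is a nonzero graded algebra with a homogeneous unit of nonzero degree.
\item $\tau:Q\to k$ is a linear map vanishing on $Q_i$ for $i\ne a$, and the pairing $Q_i\times Q_{a-i}\to k$, $(x,y)\mapsto\tau(xy)$ is perfect for each $i$.
\item $A$ is a graded subalgebra of $Q_{\ge0}$ with $A=\{x\in Q\mid\tau(Ax)=0\}$.
\end{itemize}
\end{dfn}

The last condition implies that
\begin{equation}\label{dimension}
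\dim_kA_i+\dim_kA_{a-i}=\dim_kQ_i,\qquad\text{and so }A_i=Q_i\text{ for }i>a.
\end{equation}
Comparing dimensions, we also get $A=\{x\in Q\mid\tau(xA)=0\}$.

There is a unique graded algebra automorphism $\phi$ of $Q$ with $\tau(xy)=\tau(y\phi(x))$. It satisfies $\tau\phi=\tau$. It also satisfies $\phi(A)=A$, because $\tau(A\phi(x))=\tau(xA)$.

\begin{prop}\label{Lagrangian}
\begin{enumerate}
\item Let $(Q,\tau,A)$ be a Lagrangian order of degree $a$. Then $A$ is AS-Gorenstein of dimension one with constant parameter $-a$, and $-\otimes_AQ$ induces an equivalence $\qgr A\simeq\mod^{\ZZ}Q$.
\item Every basic AS-Gorenstein algebra of dimension one with constant parameter $-a$ belongs to a Lagrangian order of degree $a$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a homogeneous unit $u$ of $Q$ whose degree is positive and larger than $a$. Then $u\in A$. The algebra $Q_{\ge0}$ is finitely generated as a $k[u]$-module on either side. Hence so is $A$, and $A$ is Noetherian.

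By \eqref{dimension}, $Q$ is the increasing union of the free left $A$-modules $Au^{-j}$. So $Q$ is flat as a left $A$-module, and $DQ$ is an injective graded right $A$-module. The map $x\mapsto\tau(x\,\cdot\,)$ gives isomorphisms of graded right $A$-modules
\[Q\simeq DQ(-a)\quad\text{and}\quad Q/A\simeq DA(-a).\]
Thus $0\to A\to Q\to Q/A\to0$ is a graded injective resolution. By symmetry it is also one on the left.

Let $S$ be a simple module of degree zero. Since $u$ annihilates $S$ and acts bijectively on $Q$, we have $\Hom_A(S,Q)=0$. Therefore $\Ext^n_A(S,A)=0$ for $n\ne1$, and
\[\Ext^1_A(S,A)\simeq\Hom_A(S,Q/A)\simeq DS(-a),\]
where the left action on the last term is twisted by $\phi$. This is a simple left module of degree $a$, and distinct $S$ give distinct modules. So \eqref{AS} holds with $d=1$ and $p_i=-a$.

For $M\in\mod^{\ZZ}A$, the kernel and cokernel of $M\to M\otimes_AQ$ are $\Tor_1^A(M,Q/A)$ and $M\otimes_A(Q/A)$. Both vanish in large degrees, since $Q/A$ does. A map of graded $Q$-modules which is bijective in large degrees is bijective, because $u$ is a unit. It follows that the exact functor $-\otimes_AQ$ annihilates $\mod_0^{\ZZ}A$, and that $N\mapsto\pi(N_{\ge0})$ is a quasi-inverse of the induced functor.

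(2) Take $Q$ and $\delta$ as in Proposition \ref{known}(4). By Proposition \ref{known}(1), there is $w\in\omega_{-a}$ with $\omega=wA$. Define $\tau(x):=\delta(x)(w)$. This map vanishes outside degree $a$. For $b\in A$ we have $\tau(bx)=\delta(x)(wb)$. Hence
\[\tau(Ax)=0\iff\delta(x)=0\iff x\in A.\]
In particular, the graded left ideal $\{x\mid\tau(Qx)=0\}$ of $Q$ is contained in $Q_{\ge0}$. It is stable under a unit of negative degree, so it is zero. Thus $Q_{a-i}$ embeds in the dual of $Q_i$ for every $i$. Exchanging $i$ and $a-i$ shows that the pairings are perfect.
\end{proof}

\subsection{The three families}
We now prove the classification stated in the introduction.

\begin{thm}\label{classification}
\begin{enumerate}
\item The algebras $A^-(\Lambda,e,\Gamma)$, $A^0(\Lambda,\sigma,\Gamma)$ and $A^+(\Lambda,e)$ are AS-Gorenstein of dimension one, with constant parameter $-1$, $0$ and $1$ respectively. For each of them, $\qgr A\simeq\mod\Lambda$.
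\item Every ring-indecomposable basic AS-Gorenstein algebra $A$ of dimension one is graded equivalent to an algebra of the form $A^-$, $A^0$ or $A^+$, according as $p^A_{\av}$ is negative, zero or positive.
\end{enumerate}
\end{thm}

\begin{proof}
(1) On $L=\Lambda[t^{\pm1};\mu]$, define $\tau(\sum_ib_it^i):=\lambda(b_1)$. Since $\lambda\mu=\lambda$, for $b,c\in\Lambda$ we have
\[\tau(ct^{1-i}\cdot bt^i)=\lambda(c\mu^{1-i}(b))=\lambda(\mu^{-i}(b)c)=\lambda(b\mu^i(c))=\tau(bt^i\cdot ct^{1-i}).\]
So the form $\tau(xy)$ on $L$ is symmetric and nondegenerate. Its restriction to $Q:=eLe$ is therefore nondegenerate as well.

The automorphism $\mu$ permutes the finitely many indecomposable projective $\Lambda$-modules. Hence $\mu^q(e)=c^{-1}ec$ for some $q\ge1$ and some unit $c\in\Lambda$. Then $ct^q$ commutes with $e$, and $ect^q$ is a homogeneous unit of $Q$.

If $\deg t=1$, then $\Gamma^\perp t$ is the orthogonal of $\Gamma\subset Q_0$ in $Q_1$. It is a $\Gamma$-subbimodule, since the form is symmetric. So $A^-$ is a subalgebra of $Q$, and it equals its own orthogonal in each degree. Thus $(Q,\tau,A^-)$ is a Lagrangian order of degree $1$. If $\deg t=-1$, then $(Q,\tau,A^+=Q_{\ge0})$ is a Lagrangian order of degree $-1$. In both cases $LeL=L$ gives $\mod^{\ZZ}Q\simeq\mod^{\ZZ}L\simeq\mod\Lambda$.

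For $A^0$, take $Q=\Lambda[t^{\pm1};\sigma]$ and $\tau(\sum_ib_it^i):=\lambda(b_0)$. The conditions on $\Gamma$ say that $\Gamma$ is its own orthogonal in $\Lambda$. So $(Q,\tau,A^0)$ is a Lagrangian order of degree $0$, and again $\mod^{\ZZ}Q\simeq\mod\Lambda$.

In all three cases the assertion now follows from Proposition \ref{Lagrangian}(1).

(2) By Theorem \ref{normal form} and Proposition \ref{Lagrangian}(2), we may assume that $A$ belongs to a Lagrangian order $(Q,\tau,A)$ of degree $a\in\{1,0,-1\}$, where $-a$ is the sign of the original average parameter.

(i) Let $a=\pm1$. We first make the form symmetric. Replace $Q$ and $A$ by their Zhang twists, with product $x*y=\phi^{-a\deg y}(x)y$. For $x\in Q_i$ and $y\in Q_{a-i}$, the identities $a^2=1$ and $\tau\phi=\tau$ give
\[\tau(x*y)=\tau(\phi^{ai-1}(x)y)=\tau(y\phi^{ai}(x))=\tau(\phi^{-ai}(y)x)=\tau(y*x).\]
Homogeneous units remain units. Since $\phi(A)=A$, the twisted triple is again a Lagrangian order. So we may assume that $\tau(xy)=\tau(yx)$.

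Let $u\in Q_q$ be a unit with $q\ge1$. Grade $L:=\mathrm M_q(Q)$ by $L_n:=(Q_{n+i-j})_{0\le i,j<q}$. The matrix with entries $1$ at the places $(i,i+1)$, the entry $u$ at $(q-1,0)$, and zeros elsewhere is a unit of degree one. Let $t$ be its $a$-th power. Put $\Lambda:=L_0$ and $\mu(b):=tbt^{-1}$. Then $L=\Lambda[t^{\pm1};\mu]$ with $\deg t=a$.

The map $\tau_L:=\tau\circ\Tr$ defines a symmetric nondegenerate form on $L$. So $\lambda(b):=\tau_L(bt)$ is a Frobenius form on $\Lambda$, and
\[\lambda(bc)=\tau_L(ctb)=\lambda(c\mu(b)).\]
Hence $\mu$ is its Nakayama automorphism. For the matrix unit $e$ at $(0,0)$ we have $LeL=L$ and $eLe=Q$, and $\tau_L$ restricts to $\tau$.

If $a=-1$, then \eqref{dimension} gives $A=Q_{\ge0}=A^+(\Lambda,e)$. If $a=1$, then $A_i=Q_i$ for $i\ge2$, and $A_1$ is the orthogonal of $A_0$. Hence $A=A^-(\Lambda,e,A_0)$.

(ii) Let $a=0$, and again take a unit $u\in Q_q$ with $q\ge1$. Let $\widetilde A\subset\widetilde Q$ be the $q$-th quasi-Veronese algebras of $A\subset Q$. The diagonal matrix $t:=\operatorname{diag}(u,\dots,u)$ is a unit of $\widetilde Q$ of degree one. Thus $\widetilde Q=\Lambda[t^{\pm1};\sigma]$, where $\Lambda:=\widetilde Q_0$ and $\sigma$ is conjugation by $t$. Moreover $\lambda:=\tau\circ\Tr$ is a Frobenius form on $\Lambda$.

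Put $\Gamma:=\widetilde A_0$. We have $\lambda(\Gamma)=0$ because $\tau(A)=0$. By \eqref{dimension}, $\dim_k\Lambda=2\dim_k\Gamma$ and $\widetilde A_n=\widetilde Q_n$ for $n\ge1$. Therefore $\widetilde A=A^0(\Lambda,\sigma,\Gamma)$.
\end{proof}

\section{Singularity categories in dimension one}

\subsection{Description of the stable categories}
The results of the last two sections combine as follows.

\begin{thm}\label{Happel one}
Let $A=A^-(\Lambda,e,\Gamma)$ and $E=\begin{bmatrix}\Gamma&e\Lambda\\0&\Lambda\end{bmatrix}$, or let $A=A^0(\Lambda,\sigma,\Gamma)$ and $E=\Lambda$. Then there is a fully faithful triangle functor $\Db(\mod E)\to\uCM^{\ZZ}A$. It is an equivalence if and only if $\gldim\Gamma<\infty$.
\end{thm}

\begin{proof}
By Theorem \ref{Happel}, it suffices to show that $\HH_A\simeq\mod E$. For $A^0$ this is Theorem \ref{classification}(1).

For $A^-$, the equivalence $\qgr A\simeq\mod\Lambda$ is given by $M\mapsto(M\otimes_AeL)_0$. It sends $\pi A$ to $e\Lambda$, on which $A_0=\Gamma$ acts by left multiplication. So a coherent system is the same as a $\Gamma$-module $X$, a $\Lambda$-module $Y$ and a $\Lambda$-linear map $X\otimes_\Gamma e\Lambda\to Y$. These are precisely the $E$-modules, and Proposition \ref{systems} applies.
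\end{proof}

Together with Theorem \ref{classification}(2), this shows that $\uCM^{\ZZ}A$ is the bounded derived category of a finite dimensional algebra whenever $A$ is ring-indecomposable of dimension one with $p^A_{\av}\le0$ and $\gldim A_0<\infty$. No assumption on the singular locus is needed.

\subsection{Realization of derived categories}
An $\NN$-graded algebra $A$ over $R=k[x]$, with $\deg x>0$, is a \emph{Gorenstein $R$-order} if it is finitely generated free over $R$ and $\Hom_R(A,R)$ is a projective $A$-module.

Let $(Q,\tau,A)$ be a Lagrangian order, and suppose that $A$ contains a homogeneous element $x$ of positive degree which is a central unit of $Q$. Then $A$ is a Gorenstein $k[x]$-order. Indeed $A$ is finitely generated and torsion-free over $k[x]$, and $Q=A[x^{-1}]$. Hence, up to degree shift,
\begin{equation}\label{order}
\Hom_{k[x]}(A,k[x])\simeq D(Q/A)\simeq A\quad\text{as one-sided $A$-modules.}
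\end{equation}

\begin{lem}\label{peak}
A basic finite dimensional algebra $E$ has projective right socle if and only if
\[E\simeq\begin{bmatrix}\Gamma&V\\0&K\end{bmatrix}\]
with $K$ semisimple and $V$ faithful as a left $\Gamma$-module. The ``if'' part does not require $E$ to be basic.
\end{lem}

\begin{proof}
If $E$ has this form, then its second column is a semisimple projective right ideal. It is essential because $V$ is faithful. So it is the socle.

Conversely, let $f$ be the sum of those members $f_i$ of a complete set of primitive orthogonal idempotents for which $f_iE$ is simple. Then $fE(1-f)=0$, and $K:=fEf$ is semisimple. Put $\Gamma:=(1-f)E(1-f)$ and $V:=(1-f)Ef$. The set $I:=\{\gamma\in\Gamma\mid\gamma V=0\}$ is a right ideal of $E$ with $If=0$. So $I$ has no simple projective submodule. As the socle of $E$ is projective, $I=0$.
\end{proof}

\begin{thm}\label{realization}
The conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{intro:realization} are equivalent.
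\end{thm}

\begin{proof}
The implication (2)$\Rightarrow$(1) is trivial. We will use that a triangular matrix algebra has finite global dimension if and only if both diagonal algebras do.

(1)$\Rightarrow$(3): We may treat the blocks of $A$ separately and assume that they are basic. By Theorem \ref{classification}, we may then assume that $A$ is one of $A^-$, $A^0$, $A^+$. Here $\Lambda$ is semisimple, since $\mod\Lambda\simeq\qgr A$, and $\gldim A_0<\infty$.

For $A^-$ and $A^0$, Theorem \ref{Happel one} gives $\uCM^{\ZZ}A\simeq\Db(\mod E)$ with $\gldim E<\infty$. The socle of $E$ is projective by Lemma \ref{peak}.

For $A=A^+=Q_{\ge0}$, we show that $\uCM^{\ZZ}A=0$. Let $N$ be a simple graded $Q$-module, and let $j\ge1$ be minimal with $N_j\ne0$. Since $\mod^{\ZZ}Q$ is semisimple, $N$ is a direct summand of $Q(-j)$. So $N_{\ge1}=N_{\ge j}$ is a direct summand of $Q(-j)_{\ge j}=A(-j)$. It follows that $A_{\ge1}=Q_{\ge1}$ is projective. As $A_0=e\Lambda e$ is semisimple, $\gldim A\le1$.

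(3)$\Rightarrow$(2): We may assume that $E$ is basic and ring-indecomposable. Recall that every finite dimensional semisimple algebra over a field is symmetric.

Suppose first that $E$ is not a division algebra, and write $E$ as in the proof of Lemma \ref{peak}. Then $\gldim\Gamma<\infty$. Every simple $K$-module is a summand of $V$, since otherwise it would define a block of $E$. Choose $m$ such that $V$ is a summand of $K^m$, and let $e\in\Lambda:=\mathrm M_m(K)$ be a projection onto $V$. Then $\Lambda e\Lambda=\Lambda$ and $\Gamma\subset\End_K(V)=e\Lambda e$.

Take a symmetric Frobenius form on $\Lambda$, so that $\mu=1$, and put $A:=A^-(\Lambda,e,\Gamma)$. The element $x:=et^2\in A$ is a central unit of $eLe$. So $A$ is a Gorenstein $k[x]$-order by \eqref{order}, and $\qgr A\simeq\mod\Lambda$ is semisimple. The triangular algebra in Theorem \ref{Happel one} is Morita equivalent to $E$. Hence $\uCM^{\ZZ}A\simeq\Db(\mod E)$.

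Suppose now that $E$ is a division algebra, with Frobenius form $\lambda_E$. On $\Lambda:=\mathrm M_2(E)$ take the Frobenius form $\lambda(b):=\lambda_E(b_{12}+b_{21})$. The diagonal subalgebra $\Gamma$ satisfies $\lambda(\Gamma)=0$ and $\dim_k\Lambda=2\dim_k\Gamma$. Then $A:=A^0(\Lambda,1,\Gamma)$ is a Gorenstein order over $k[t^2]$ with $\qgr A$ semisimple, and $\uCM^{\ZZ}A\simeq\Db(\mod E)$ by Theorem \ref{Happel one}.
\end{proof}

\subsection{Examples}
The socle condition is easy to check in practice.

\begin{cor}\label{classes}
Each of the following categories is equivalent to $\uCM^{\ZZ}A$ for a Gorenstein $k[x]$-order $A$ with $\qgr A$ semisimple.
\begin{enumerate}
\item $\Db(\mod H)$, for any finite dimensional hereditary algebra $H$.
\item $\Db(\mod kP)$, for the incidence algebra of any finite poset $P$.
\item $\Db(\coh X)$, for any weighted projective line $X$, and for any smooth projective variety $X$ with a tilting bundle which is a direct sum of line bundles.
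\end{enumerate}
\end{cor}

\begin{proof}
In (1), every submodule of $H$ is projective.

In (2) and (3), the category is $\Db(\mod E)$ for a basic algebra $E$ with the following property: a composite of nonzero maps between indecomposable projective modules is nonzero. This is clear for $kP$. In (3), $E$ is the endomorphism algebra of a tilting bundle which is a sum of line bundles; for weighted projective lines see \cite{GL}.

Since $\rad E$ is nilpotent, the property implies that the quiver of $E$ has no oriented cycles. So $\gldim E<\infty$. Let $0\ne s\in e_jEe_i$ lie in the right socle. If $e_iE$ were not simple, we could choose $0\ne r\in e_i(\rad E)e_l$, and then $sr\ne0$, a contradiction. So the socle is projective, and Theorem \ref{realization} applies.
\end{proof}

Part (2) removes the condition in \cite[Theorem B]{IL} that the poset have a maximum, at the price of allowing orders whose quotient ring is not simple.

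\begin{cor}\label{universal}
Let $\Gamma$ be any nonzero finite dimensional algebra, and let $V$ be a faithful finite dimensional left $\Gamma$-module. Let $\Gamma^\perp$ be the orthogonal of $\Gamma$ in $\End_k(V)$ for the trace form. Then
\[A:=\Gamma\oplus\Gamma^\perp t\oplus\End_k(V)t^2\oplus\End_k(V)t^3\oplus\cdots\]
is a Gorenstein $k[t^2]$-order, and $\Db(\mod\Gamma)$ embeds fully faithfully in $\uCM^{\ZZ}A$. If $\gldim\Gamma<\infty$, then
\[\uCM^{\ZZ}A\simeq\Db\Big(\mod\begin{bmatrix}\Gamma&V\\0&k\end{bmatrix}\Big).\]
\end{cor}

\begin{proof}
We have $A=A^-(\End_k(V),1,\Gamma)$, so \eqref{order} and Theorem \ref{Happel one} apply. By Lemmas \ref{degrees} and \ref{window}(1), $\Db(\mod\Gamma)$ is a full subcategory of $\WW$. This gives the embedding.
\end{proof}

\begin{ex}
Take $\Gamma=k$ and $V=k^n$. Then
\[A=k\oplus\mathfrak{sl}_n(k)\,t\oplus\mathrm M_n(k)\,t^2\oplus\mathrm M_n(k)\,t^3\oplus\cdots\]
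is a connected graded Gorenstein order, and $\uCM^{\ZZ}A$ is the derived category of the Kronecker quiver with $n$ arrows. For $n=1$, the algebra $A$ is the cusp $k[t^2,t^3]$. For $n\ge3$, every wild Kronecker quiver appears.
\end{ex}

\begin{ex}
Take $\Lambda=k[y]/(y^2)$ with $\lambda(1)=0$ and $\lambda(y)=1$, and let $e=1$ and $\Gamma=k$. Then $\Gamma^\perp=k$. Putting $z:=yt^2$, we get $A^-=k[t,z]/(z^2)$ with $\deg t=1$ and $\deg z=2$. This is a non-isolated singularity, and
\[\uCM^{\ZZ}k[t,z]/(z^2)\simeq\Db\Big(\mod\begin{bmatrix}k&\Lambda\\0&\Lambda\end{bmatrix}\Big).\]
\end{ex}

\end{document}
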